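\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{An energy proof of global existence \\ near a long wave Hopf instability \\
with a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gauss, Logioti, Schneider, and Zimmermann studied reaction-diffusion systems
coupled to a conservation law, at distance $\eps^2$ from a long wave Hopf
instability and with spatial period $2\pi/\eps$. They showed that small
solutions exist globally and end up in a ball of radius $\cO(\eps)$. Their
proof combines an attractivity theorem, an approximation theorem, and an
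absorbing ball for an amplitude system. We give a short proof which needs none
of the three. After a pointwise polynomial change of variables the result
follows from two energy inequalities for the system itself. The same argument
covers initial conditions which are larger by a factor of order $\eps^{-1/2}$.
\end{abstract}

\section{Introduction}

This paper is about the system
\begin{align}
\partial_t u & = D \partial_x^2 u + f(u,v), \label{rd1}\\
\partial_t v & = d_v \partial_x^2 v + \partial_x^2 g(u) \label{rd2}
\end{align}
for $u(x,t)\in\R^d$, $d\geq 2$, and $v(x,t)\in\R$. The matrix $D$ is diagonal
with positive entries, $d_v>0$, and $f$, $g$ are smooth with $f(0,v)=0$ and
$g(u)=\cO(|u|^2)$. All of them may depend smoothly on a bifurcation parameter,
whose distance from its critical value is $\eps^2$. We write $D_0$, $b_0$,
$f_0$, $g_0$ for $D$, $d_v$, $f$, $g$ at $\eps=0$, and
$J=\partial_u f_0(0,0)$. The long wave Hopf instability is expressed by the
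following assumption.
\medskip

{\bf (Spec)} $J$ has simple eigenvalues $\pm i\omega_0$ with $\omega_0>0$.
Except for this pair at $k=0$, all eigenvalues of $J-k^2D_0$, $k\in\R$, have
negative real part. The eigenvalue curve
$\lambda_1(k)=i\omega_0-a_0k^2+\cO(k^4)$ satisfies $\re a_0>0$.
\medskip

Let $\widehat U_1$ be an eigenvector of $J$ for $i\omega_0$, and let
$X=\eps x$, $T=\eps^2t$. The usual multiple scaling ansatz is
\begin{equation}\label{ansatz}
u=\big(\eps A(X,T)e^{i\omega_0t}\widehat U_1+\textrm{c.c.}\big)
+\eps^2\sum_{j=0,\pm2}A_j(X,T)e^{ij\omega_0t},\quad v=\eps^2B(X,T).
\end{equation}
The terms of order $\eps^2$ in \eqref{rd1} determine the $A_j$. The
$\widehat U_1$-component of the terms $\eps^3e^{i\omega_0t}$ in \eqref{rd1} and
the non-oscillatory terms of order $\eps^4$ in \eqref{rd2} give the amplitude
system
\begin{align}
\partial_TA&=a_0\partial_X^2A+a_1A+a_2AB-a_3A|A|^2, \label{as1}\\
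\partial_TB&=b_0\partial_X^2B+b_1\partial_X^2(|A|^2), \label{as2}
\end{align}
cf.\ \cite{MC00,GLSZ24}. We need it only to name the coefficients in the second
assumption.
\medskip

{\bf (Coeff)} $\re a_3>0$ and $b_0\re a_3+b_1\re a_2>0$.
\medskip

In \cite{GLSZ24} the coefficient $a_2$ is taken to be real, and the second
inequality appears after rescaling as $1+\alpha^{-1}\beta>0$, where
$\alpha^{-1}\beta=a_2b_1/(b_0\re a_3)$.

The established route to global existence near such an instability goes through
the amplitude equation. Small solutions are attracted to a set of functions of
the form \eqref{ansatz}, they then follow the amplitude equation, and this
equation carries them into its absorbing ball. The method was developed in
\cite{Eck93,Schn94,MS95} and applied to long wave Hopf instabilities in
\cite{Schn98}. See \cite{SU17} for an overview and \cite{BS26} for recent work
on the approximation step. Gauss, Logioti, Schneider, and Zimmermann
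\cite{GLSZ24} carried it out for \eqref{rd1}-\eqref{rd2} with the boundary
conditions
\begin{equation}\label{per}
(u,v)(x+2\pi/\eps,t)=(u,v)(x,t).
\end{equation}
We know of no other proof of their main result, \cite[Theorem 1.4]{GLSZ24}. Our
aim is to prove it directly, in the following form. The mean value of $v$ over
a period is conserved and is denoted by $m$.

\begin{theorem}\label{main}
Assume {\bf (Spec)} and {\bf (Coeff)}. For all $n\in\N_0$ and $M\geq0$ there
are $C_R,\eps_0,\kappa,T_0>0$ such that the following holds for all
$\eps\in(0,\eps_0)$ and $0<C_1\leq\kappa\eps^{-1/2}$. For every
$2\pi/\eps$-periodic initial condition with
$$
\|u(\cdot,0)\|_{H^{n+1}_{l,u}}+\eps^{-1}\|v(\cdot,0)\|_{H^n_{l,u}}\leq C_1\eps
\qquad\textrm{and}\qquad |m|\leq M\eps^2
$$
the problem \eqref{rd1}-\eqref{rd2}, \eqref{per} has a unique solution
$(u,v)\in C([0,\infty),H^{n+1}_{l,u}\times H^n_{l,u})$, and
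$$
\|u(\cdot,t)\|_{H^{n+1}_{l,u}}+\eps^{-1}\|v(\cdot,t)\|_{H^n_{l,u}}\leq C_R\eps
$$
for all $t\geq t_0=T_0\,\eps^{-2}\ln(2+C_1)$.
\end{theorem}

\begin{remark}{\rm
Every fixed $C_1$ is admissible once $\eps$ is small, and $C_R$ depends on the
initial condition only through $M$. For $M=C_1$ the condition on $m$ is
automatically satisfied.

The statement printed in \cite{GLSZ24} mentions neither the mean value nor a
relation between $C_1$ and $\eps$. Both are present in the proof given there,
which uses an absorbing ball for mean value zero \cite[Theorem 2.6]{GLSZ24} and
chooses the small parameter after the initial radius
\cite[Section 5]{GLSZ24}. Neither can be omitted. The stationary solutions
$(u,v)=(0,M\eps^2)$ force $C_R\geq M$. For $u\in\C\cong\R^2$, $D=I$,
$f=(i+\eps^2-\sin|u|^2)u$, and $g=|u|^2$ all assumptions hold, but
$(u,v)=(re^{it},0)$ with $r^2=\pi-\arcsin\eps^2$ is a solution which never
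becomes small.
}\end{remark}

\begin{remark}\label{remn0}{\rm
For $n=0$ the function $v$ may be unbounded, so the local theory needs a
condition on $f$ for large $v$. In this case, and only in this case, it is
understood that $|f(u,v)|\leq C|u|(1+|v|)$ for $|u|\leq1$, $v\in\R$, and that
$f:H^1\times L^2\to L^2$ is Lipschitz on bounded sets. This is less than what
is used in \cite[Remark 5.1]{GLSZ24}, where this mapping is taken to be smooth.
Indeed, smoothness forces $f$ to be affine in $v$, as one sees by testing with
multiples of characteristic functions of short intervals.
}\end{remark}

\begin{remark}{\rm
The starting point of the proof is that the initial conditions are small in
ordinary Sobolev norms over a full period: $u$ and $\partial_x^{-1}(v-m)$ are
$\cO(C_1\eps^{1/2})$ in $H^{n+1}$. So one energy inequality is enough for global
existence, and nothing has to be known about the shape of the solution. The
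same inequality bounds the time integral of the dissipation. With this bound a
second inequality improves $u=\cO(\eps^{1/2})$ to $u=\cO(\eps)$. No approximate
solutions, mode filters, or semigroup estimates in uniformly local spaces
occur.
}\end{remark}

\begin{remark}{\rm
Our first energy is modeled on the functional
$\int|A|^2+q|\partial_X^{-1}B|^2\,dX$, which is used for
\eqref{as1}-\eqref{as2} in \cite[Appendix D]{GLSZ24}. The role of {\bf (Coeff)}
is also taken from there. What we add is a version of this functional for the
original system. Normal forms were applied to long wave Hopf instabilities in
\cite{Schn98,GLSZ24}, in the form of multilinear Fourier multipliers. We only
need Poincar\'e's normal form for ordinary differential equations, cf.\
\cite{Ku04}. Combining normal forms with energy estimates is familiar from
\cite{Sh85}, quadratic forms depending on the wave number are familiar from
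hyperbolic-parabolic systems \cite{SK85}, and step c) in Section
\ref{secglobal} is the uniform Gronwall argument, cf.\
\cite[Chapter III]{Te97}.
}\end{remark}

The {\bf plan of the paper} is this. Section \ref{secprep} contains the
finite-dimensional algebra, Section \ref{secenergy} the two energy
inequalities, and Section \ref{secglobal} the proof of Theorem \ref{main}.
Section \ref{secdisc} comments on the scope of the method. Standard facts are
collected in Appendix \ref{appA}.
\medskip

{\bf Notation.} Integrals in $x$, the $L^2$-product
$\langle\cdot,\cdot\rangle$, its norm $\|\cdot\|$, and the $H^j$-norms are taken
over one period, without normalization. As in \cite{GLSZ24},
$\|\psi\|_{H^n_{l,u}}=\sum_{j\leq n}\sup_x\|\partial_x^j\psi\|_{L^2(x,x+1)}$.
If $\psi$ has mean value zero, then $\partial_x^{-1}\psi$ is its primitive with
mean value zero. The constants $c,C>0$ may change from line to line. They may
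depend on the system, on $n$, and on $M$, but not on $\eps\leq 1$, on $C_1$, or
on the solution.

\section{Some preparations}\label{secprep}

We replace $v$ by $v-m$ and $f(u,v)$ by $f(u,m+v)$, keeping $f_0$ unchanged.
From now on $v$ has mean value zero. Since $|m|\leq M\eps^2$, we have for
$|u|,|v|\leq1$
\begin{equation}\label{pert}
|f-f_0|\leq C\eps^2|u|,\quad |g-g_0|\leq C\eps^2|u|^2,\quad
|D-D_0|+|d_v-b_0|\leq C\eps^2 .
\end{equation}
We write vectors $y\in\R^d$ as $y=(z\widehat U_1+\textrm{c.c.})+w$, or briefly
$y=(z,w)$, with $z\in\C$ and $w$ in the stable subspace of $J$. Then
$Jy=(i\omega_0z,J_sw)$, where the eigenvalues of $J_s$ have negative real part.
In this section and the next we use the scalar product
$y\cdot y'=\re(\bar zz')+w\cdot w'$, whose second part is chosen such that
$w\cdot J_sw\leq-c|w|^2$.

\subsection{The linear part}

The operator $\Lambda=D_0\partial_x^2+J$ need not be dissipative in $L^2$. A
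correction of the scalar product which vanishes at $k=0$ repairs this.

\begin{lemma}\label{lemP}
There is a self-adjoint Fourier multiplier $P$ with $c\leq P\leq C$ such that
for all periodic $y=(z,w)\in H^2$
\begin{equation}\label{P}
\langle Py,\Lambda y\rangle\leq-c(\|\partial_xy\|^2+\|w\|^2),\qquad
\|(P-I)y\|\leq C\|\partial_x^2y\| .
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
By Parseval's identity it suffices to find real symmetric matrices
$\widehat P(k)$, even in $k$, with $c\leq\widehat P(k)\leq C$,
$|\widehat P(k)-I|\leq Ck^2$, and
\begin{equation}\label{Pk}
\widehat P(k)y\cdot(J-k^2D_0)y\leq-c(k^2|y|^2+|w|^2),\qquad y\in\R^d .
\end{equation}
By the first order perturbation formula for the simple eigenvalue $i\omega_0$,
the first component of $D_0(z,0)$ is $a_0z+\bar\eta\bar z$ for some
$\eta\in\C$. Hence
$$
y\cdot D_0y=(\re a_0)|z|^2+\re(\eta z^2)+\cO(|y||w|).
$$
For $|k|\leq k_0$ define $\widehat P(k)$ by
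$\widehat P(k)y\cdot y=|y|^2+k^2\re(\eta z^2/(i\omega_0))$. The left-hand side
of \eqref{Pk} is half the derivative of this form along $\dot y=(J-k^2D_0)y$.
The terms $k^2\re(\eta z^2)$ cancel, and what remains is
$$
w\cdot J_sw-k^2(\re a_0)|z|^2+\cO(k^2|y||w|+k^4|y|^2).
$$
For small $k_0>0$ all three properties follow.

For $|k|>k_0$ the matrix $L=k^{-2}J-D_0$ lies in the compact set
$\{\theta J-D_0:0\leq\theta\leq k_0^{-2}\}$, all of whose elements have their
spectrum in the open left half plane. So
$\widehat P(k)=\int_0^\infty e^{tL^*}e^{tL}dt$ satisfies
$c\leq\widehat P(k)\leq C$, and the left-hand side of \eqref{Pk} equals
$-k^2|y|^2/2$. Since $|k|>k_0$, this suffices. \qed

\subsection{The normal form of the reaction terms}

The quantities $|y|^2$, $w$, and $v$ are all expected to be of order $\eps^2$.
We therefore measure errors by
$$
\mu=|y|^2+|w|+|v|+\eps^2 .
$$

\begin{lemma}\label{lemNF}
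For every $\gamma\in\C$ there is a polynomial $h(u,v)=\cO(|u|(|u|+|v|))$,
independent of $\eps$, such that
$$
y=(z,w)=u+h(u,v)\qquad\textrm{and}\qquad N=(I+\partial_uh)f(u,v)-Jy
$$
satisfy, in a fixed neighborhood of $(u,v)=0$,
\begin{align}
|N|&\leq C|y|\mu, \label{N1}\\
y\cdot N&=-(\re a_3)|z|^4+v\re(a_2|z|^2+\gamma z^2)+\cO(|y|\mu^2+\eps^2\mu).
\label{N2}
\end{align}
\end{lemma}
\noindent{\bf Proof.}
By \eqref{pert}, replacing $f$ by $f_0$ changes $N$ by $\cO(\eps^2|y|)$, which is
admissible in both claims. So we have to transform the ordinary differential
equation $\dot u=f_0(u,v)$, $\dot v=0$ into $\dot y=Jy+N$.

Adding to $u$ a homogeneous polynomial $p(u,v)$ of degree $r\geq2$ leaves the
terms of lower degree unchanged and adds $(\partial_up)Ju-Jp$ to those of degree
$r$. This operation multiplies the coefficient of a monomial in $p$ by the
following factor.
$$
\begin{array}{|c|c|c|}\hline
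\textrm{component}&\textrm{monomial}&\textrm{factor}\\ \hline\hline
z& z^j\bar z^l,\ \ vz^j\bar z^l& i\omega_0(j-l-1)\\ \hline
z& z^j\bar z^lw& i\omega_0(j-l-1)+J_s\\ \hline
w& z^j\bar z^l& i\omega_0(j-l)-J_s\\ \hline
\end{array}
$$
In the last two rows the coefficient is a row and a column vector,
respectively, and the factor is always invertible. In the first row it is
invertible unless $j=l+1$. With $r=2$ we remove $z^2$, $|z|^2$, $\bar z^2$ from
both components. In the $z$-component we also remove $zw$, $\bar zw$ and give
$v\bar z$ the coefficient $\bar\gamma$. With $r=3$ we then remove $z^3$,
$z\bar z^2$, $\bar z^3$ from the $z$-component.

Since $f_0$ and both polynomials $p$ vanish at $u=0$, we have $N=0$ at $y=0$.
Thus the quadratic terms left in $N$ are $\cO(|y|(|w|+|v|))$, and the rest of
$N$ is $\cO(|y|(|y|^2+v^2))$. This proves \eqref{N1}. The $z$-component of $N$
is
\begin{equation}\label{Nz}
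a_2'vz+\bar\gamma v\bar z-a_3'|z|^2z+\cO(\mu^2)
\end{equation}
for some $a_2',a_3'\in\C$, because every other term is quadratic in $(w,v)$,
or cubic with a factor $w$ or $v$, or of at least fourth order.

To identify the coefficients, insert \eqref{ansatz}, with $A=A(T)$ and constant
$B$, into $\dot u=f_0(u,v)$. The residual is $\cO(\eps^3)$, and by the
definition of $a_2$, $a_3$ the coefficient of $\eps^3e^{i\omega_0t}$ in its
$z$-component is $\partial_TA-a_2AB+a_3A|A|^2$. The change of variables
multiplies the residual by $I+\cO(\eps)$ and so preserves this coefficient. In
the new variables $z=\eps Ae^{i\omega_0t}+\cO(\eps^2)$ and $w=\cO(\eps^2)$, so by
\eqref{Nz} the coefficient is $\partial_TA-a_2'AB+a_3'A|A|^2$. Hence $a_2'=a_2$
and $a_3'=a_3$. Now \eqref{N2} follows from \eqref{Nz} and
$|w||N|\leq C|y|\mu^2$. \qed

\subsection{The use of the condition (Coeff)}

There is a $q>0$ for which the quadratic form
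$$
Q(s,v)=(\re a_3)s^2+(qb_1-a)sv+qb_0v^2,\qquad a=\re a_2,
$$
is positive definite, that is, $(qb_1-a)^2<4qb_0\re a_3$. If $b_1=0$, take $q$
large, and if $a=0$, take $q$ small. Otherwise take $q=|a/b_1|$. Then
$(qb_1-a)^2$ equals $0$ or $-4qab_1$, and {\bf (Coeff)} gives the inequality.

Since $u=y+\cO(|y|(|y|+|v|))$, Taylor's formula and \eqref{pert} give
$$
g(u)=b_1|z|^2+\re(b_2z^2)+\cO(|y|\mu).
$$
Here $b_1$ is the coefficient in \eqref{as2}, and $b_2\in\C$ is determined by
the quadratic part of $g_0$, independently of $h$. We fix $h$ by choosing
$\gamma=qb_2$ in Lemma \ref{lemNF}. The oscillatory terms $vz^2$ then cancel in
\begin{equation}\label{key}
y\cdot N-qv(d_vv+g(u))=-Q(|z|^2,v)+\cO(|y|\mu^2+\eps^2\mu).
\end{equation}
Because of this choice the conservation law itself need not be transformed.

\section{The energy estimates}\label{secenergy}

Let $(u,v)$ be a smooth periodic solution on a time interval on which
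\begin{equation}\label{small}
\eps\leq\rho,\qquad \|(u,v)\|_{L^\infty}\leq\rho .
\end{equation}
The small number $\rho\in(0,1)$ is fixed at the end of this section, and the
constants do not depend on it. We apply the change of variables of Lemma
\ref{lemNF} at every point $(x,t)$ and set $Y=(y,v)$. This gives
\begin{equation}\label{yeq}
\partial_ty=\Lambda y+N+R,
\end{equation}
where
$$
R=(D-D_0)\partial_x^2u-D_0\partial_x^2\big(h(u,v)\big)
+(\partial_uh)D\partial_x^2u+(\partial_vh)\partial_x^2(d_vv+g(u)).
$$
The map $(u,v)\mapsto Y$ is a diffeomorphism near the origin, $|u|$ and $|y|$
are comparable, and $h$, $g$ vanish to second order. So the chain rule yields
\begin{equation}\label{R1}
|R|+|\partial_x^2g(u)|\leq C(\eps^2+|Y|)|\partial_x^2Y|+C|\partial_xY|^2
\end{equation}
and $|\partial_xg(u)|\leq C|y||\partial_xY|$. We define two energies and two
dissipations by
\begin{align*}
2E_0&=\langle Py,y\rangle+q\|\partial_x^{-1}v\|^2, &
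G_0&=\|\partial_xy\|^2+\|\mu\|^2,\\
2E_1&=\langle P\partial_xy,\partial_xy\rangle+\|v\|^2+\|\partial_xv\|^2, &
G_1&=\|\partial_x^2Y\|^2+\|\partial_xv\|^2 .
\end{align*}
By \eqref{GN} we have
$\|\partial_xY\|_{L^4}^2\leq C\|Y\|_{L^\infty}\|\partial_x^2Y\|$. Together with
\eqref{N1} and the pointwise bounds above this shows
\begin{equation}\label{R2}
\begin{aligned}
\|R\|^2+\|\partial_x^2g(u)\|^2&\leq C\rho^2G_1,\\
\|N\|^2+\|\partial_xg(u)\|^2&\leq C\|y\|_{L^\infty}^2(G_0+G_1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemE}
If $\rho$ is small enough, then
\begin{align}
\frac{d}{dt}E_0&\leq-cG_0+CG_1+C\eps^3, \label{E0}\\
\frac{d}{dt}E_1&\leq-cG_1+C\|y\|_{L^\infty}^2G_0 . \label{E1}
\end{align}
\end{lemma}
\noindent{\bf Proof.}
From \eqref{yeq} and \eqref{rd2} we get
\begin{align*}
\frac{d}{dt}E_0={}&\langle Py,\Lambda y\rangle
+\int \big(y\cdot N-qv(d_vv+g(u))\big)\,dx\\
&+\langle y,R\rangle+\langle(P-I)y,N+R\rangle .
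\end{align*}
By \eqref{P} and \eqref{key} the first line on the right is at most
$$
-c\|\partial_xy\|^2-c\int(|w|^2+|z|^4+v^2)\,dx+C\int(\rho\mu^2+\eps^2\mu)\,dx
\leq-cG_0+C\eps^3 .
$$
Here we used $\mu^2\leq C(|w|^2+|z|^4+v^2+\eps^4)$, Young's inequality, and
$\int\eps^4dx=2\pi\eps^3$. Since $|y|(\eps^2+|Y|)\leq C\mu$, \eqref{R1} gives
$$
|\langle y,R\rangle|\leq C\sqrt{G_0G_1}+C\rho(G_0+G_1).
$$
By \eqref{P} and \eqref{R2} the last term is at most $C\rho(G_0+G_1)$. Young's
inequality now gives \eqref{E0}. Next,
\begin{align*}
\frac{d}{dt}E_1={}&\langle P\partial_xy,\Lambda\partial_xy\rangle
-d_v\|\partial_xv\|^2-d_v\|\partial_x^2v\|^2\\
&-\langle P\partial_x^2y,N+R\rangle-\langle\partial_xv,\partial_xg(u)\rangle
-\langle\partial_x^2v,\partial_x^2g(u)\rangle .
\end{align*}
The first line on the right is at most $-cG_1$ by \eqref{P}. The second is at
most $C\rho G_1+C\|y\|_{L^\infty}\sqrt{G_0G_1}$ by \eqref{R2}. This gives
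\eqref{E1}. \qed
\medskip

Set $E=E_0+KE_1$ and $G=G_0+G_1$. We first take $K$ so large that the term
$CG_1$ in \eqref{E0} is absorbed, and then $\rho$ so small that
$KC\|y\|_{L^\infty}^2G_0$ is absorbed. This gives the first of the inequalities
\begin{equation}\label{E}
\frac{d}{dt}E\leq-cG+C\eps^3,\qquad \eps^2E+E_1\leq CG .
\end{equation}
The second follows from $\eps^2|y|^2\leq\mu^2$ and Poincar\'e's inequality
$\eps\|\partial_x^{-1}v\|\leq\|v\|\leq\|\mu\|$. Finally, under \eqref{small},
\begin{equation}\label{equiv}
cE\leq\|u\|_{H^1}^2+\|v\|_{H^1}^2+\|\partial_x^{-1}v\|^2\leq CE .
\end{equation}

\section{The global existence and uniqueness result}\label{secglobal}

For fixed $\eps$ the norms of $H^n$ and $H^n_{l,u}$ are equivalent on periodic
functions. In the variables $u$ and $\phi=\partial_x^{-1}v$ the system is a
semilinear heat equation, whose nonlinearity
$(f(u,\partial_x\phi),\partial_xg(u))$ maps $H^{n+1}$ to $H^n$ and is Lipschitz
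on bounded sets. By the standard theory \cite[Chapter 3]{He81} there is a unique
maximal mild solution $(u,v)$, continuous with values in $H^{n+1}\times H^n$. It
is global unless this norm becomes unbounded in finite time, and it is smooth
for $t>0$ by parabolic bootstrapping.

To control smoothing uniformly in $\eps$ we use
$$
e_j=\|\partial_x^ju\|^2+\|\partial_x^{j-1}v\|^2,\qquad j\geq0,
$$
where $\R^d$ now carries its original Euclidean norm. The next lemma uses
neither {\bf (Spec)} nor {\bf (Coeff)}.

\begin{lemma}\label{lemS}
{\rm i)} As long as $|u|,|v|\leq1$, we have
$\frac{d}{dt}e_j+ce_{j+1}\leq C_je_j$ for all $j\geq0$. If $|u|,|v|\leq 1$ on
$[t-1,t]$, then $e_j(t)\leq C_je_1(t-1)$ for all $j\geq1$.

{\rm ii)} In case $n=0$ we have $\frac{d}{dt}(e_0+e_1)+ce_2\leq C(e_0+e_1)$ as
long as $|u|\leq1$.
\end{lemma}
\noindent{\bf Proof.} The computation is in Appendix \ref{appA}. \qed
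\medskip

\noindent{\bf Proof of Theorem \ref{main}.}

a) {\bf The initial energy is small.} Let $\delta=C_1\eps^{1/2}\leq\kappa$. From
$\|\psi\|^2\leq2\pi\eps^{-1}\|\psi\|_{L^2_{l,u}}^2$ and Poincar\'e's inequality
we get, at $t=0$,
$$
\|u\|_{H^{n+1}}\leq C\delta,\qquad \|v\|_{H^n}\leq C\eps\delta,\qquad
\|\partial_x^{-1}v\|\leq C\delta .
$$
We claim that $e_0+e_1+e_2\leq C\delta^2$ at some time $t_*\in[0,1]$. For
$n\geq1$ take $t_*=0$. For $n=0$, Lemma \ref{lemS} ii) gives
$\|u\|_{L^\infty}^2\leq C(e_0+e_1)\leq C\delta^2$ as long as $t\leq1$ and
$|u|\leq1$. So for small $\kappa$ the solution exists on $[0,1]$ with $|u|<1$.
Integrating the same inequality gives $\int_0^1e_2\,dt\leq C\delta^2$, and the
claim follows. Hence for small $\kappa$ and $\eps_0$ the inequalities
\eqref{small} are strict at $t_*$, and $E(t_*)\leq C\delta^2$ by \eqref{equiv}.

b) {\bf Global existence.} From $t_*$ on, and as long as \eqref{small} holds,
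\eqref{E} gives $\frac{d}{dt}E\leq-c\eps^2E+C\eps^3$. Therefore
\begin{equation}\label{decay}
E(t)\leq CC_1^2\eps\,e^{-c\eps^2t}+C\eps .
\end{equation}
By \eqref{equiv} and \eqref{agmon} we obtain
$\|(u,v)\|_{L^\infty}^2\leq C(\kappa^2+\eps_0)$, which is at most $\rho^2/4$ for
small $\kappa$ and $\eps_0$. By continuity \eqref{small} holds as long as the
solution exists. By Lemma \ref{lemS} i) the quantities $e_0,\ldots,e_{n+1}$ stay
bounded on bounded time intervals, so the solution is global. Moreover,
\eqref{decay} shows that
$$
E(t)\leq C\eps\qquad\textrm{for }t\geq t_1=1+C\eps^{-2}\ln(2+C_1).
$$

c) {\bf The bound for $u$.} Let $t\geq t_1+\eps^{-2}$. Integrating \eqref{E}
gives
\begin{equation}\label{intG}
\int_{t-\eps^{-2}}^tG(s)\,ds\leq C\eps .
\end{equation}
Put $F=E_1+\eps^3$. Since $E_1\leq CG$, there is an $s\in[t-\eps^{-2},t]$ with
$F(s)\leq C\eps^3$. At all times after $t_1$ we have $\|y\|^2\leq C\eps$, and so
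by \eqref{agmon}
$$
\|y\|_{L^\infty}^2\leq2\eps\|y\|^2+\eps^{-1}\|\partial_xy\|^2\leq C\eps^{-1}F .
$$
Thus \eqref{E1} implies $\frac{d}{dt}F\leq C\eps^{-1}GF$. Gronwall's inequality
and \eqref{intG} yield $F(t)\leq CF(s)\leq C\eps^3$. Hence
$\|u(t)\|_{L^\infty}\leq C\eps$ and $e_1(t)\leq C\eps^3$. By Lemma \ref{lemS} i)
we conclude that for $t\geq t_2=t_1+\eps^{-2}+1$
\begin{equation}\label{ubound}
\|u\|_{L^\infty}\leq C\eps,\qquad
\|\partial_xu\|_{H^n}+\|v\|_{H^n}\leq C\eps^{3/2}.
\end{equation}
In particular $\|u\|_{H^{n+1}_{l,u}}+\|u\|_{C^n_b}\leq C\eps$.

d) {\bf The bound for $v$.} Since $\partial_xg(u)=g'(u)\partial_xu$ and
$g'(0)=0$, we have for $t\geq t_2$
$$
\|\partial_xg(u)\|_{H^n}\leq C\|u\|_{C^n_b}\|\partial_xu\|_{H^n}\leq C\eps^{5/2}.
$$
Let $\tau=\eps^{-2}$ and $t\geq t_2+\tau$. We apply the heat estimate
\eqref{heat} to
$$
v(t)=e^{d_v\tau\partial_x^2}v(t-\tau)
+\int_0^\tau\partial_xe^{d_vs\partial_x^2}\,\partial_xg(u(t-s))\,ds
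$$
and to its first $n$ derivatives. With \eqref{ubound} this gives
$$
\|v(t)\|_{C^n_b}\leq C\tau^{-1/4}\eps^{3/2}+C\eps^{5/2}\int_0^\tau s^{-3/4}ds
\leq C\eps^2 .
$$
Restoring the mean value adds at most $M\eps^2$. Since
$t_2+\tau\leq C\eps^{-2}\ln(2+C_1)$, the theorem is proved. \qed

\section{Discussion}\label{secdisc}

\begin{remark}{\rm
The size of the initial condition entered only through $E(t_*)$. For $n\geq1$
and $|m|\leq M\eps^2$ the proof therefore applies to all periodic initial
conditions in $H^{n+1}\times H^n$ for which
$\|u\|_{H^1}+\|\partial_x^{-1}(v-m)\|_{H^2}$ is below a threshold independent of
$\eps$. They reach the ball of radius $C_R\eps$ within a time
$\cO(\eps^{-2}|\ln\eps|)$. We have not used that $a_1$ or $a_2$ is real, or that
the eigenvalues cross the imaginary axis transversally.
}\end{remark}

\begin{remark}{\rm
The attractivity and approximation theorems of \cite{GLSZ24} contain
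information beyond Theorem \ref{main}. They describe the solutions by
\eqref{as1}-\eqref{as2}, and for fixed $C_1$ they give $u=\cO(\eps)$ also before
the time $t_0$, where \eqref{decay} only gives $u=\cO(\eps^{1/2})$. We do not
reprove these statements. Our argument also says nothing about non-periodic
solutions on the real line, since it uses Poincar\'e's inequality and the
finite length of the period.
}\end{remark}

\appendix

\section{The analytic tools}\label{appA}

Let $\psi$ be $2\pi/\eps$-periodic.

i) Integrating $\partial_x|\psi|^2$ from a point where $|\psi|$ is minimal gives
\begin{equation}\label{agmon}
\|\psi\|_{L^\infty}^2\leq\eps\|\psi\|^2+2\|\psi\|\|\partial_x\psi\|
\leq C\|\psi\|_{H^1}^2 .
\end{equation}
A real-valued $\psi$ with mean value zero has a zero, and then the term
$\eps\|\psi\|^2$ can be dropped. By Parseval's identity
$\|\partial_x^je^{d_vt\partial_x^2}\psi\|\leq Ct^{-j/2}\|\psi\|$. For such $\psi$
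it follows that
\begin{equation}\label{heat}
\|\partial_x^je^{d_vt\partial_x^2}\psi\|_{L^\infty}\leq Ct^{-1/4-j/2}\|\psi\|,
\qquad j=0,1,\quad t>0 .
\end{equation}

ii) We use the Gagliardo-Nirenberg inequality, cf.\
\cite[Chapter 13, \S3]{Ta11},
\begin{equation}\label{GN}
\|\partial_x^l\psi\|_{L^{2j/l}}\leq
C_j\|\psi\|_{L^\infty}^{1-l/j}\|\partial_x^j\psi\|^{l/j},\qquad 1\leq l\leq j .
\end{equation}
On a circle no lower order term is needed, because the mean value of $\psi$ can
be subtracted. Both sides scale alike under dilations, so $C_j$ does not depend
on the period. If $\Phi$ is smooth and $j\geq1$, then $\partial_x^j\Phi(\psi)$ is
a sum of terms
$\Phi^{(r)}(\psi)[\partial_x^{l_1}\psi,\ldots,\partial_x^{l_r}\psi]$ with
$l_1+\dots+l_r=j$. So H\"older's inequality and \eqref{GN} give Moser's estimate
\begin{equation}\label{moser}
\|\partial_x^j\Phi(\psi)\|\leq C_j\|\partial_x^j\psi\|
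\qquad\textrm{if }\|\psi\|_{L^\infty}\leq 2 .
\end{equation}
If $\Phi(0)=0$, this also holds for $j=0$.
\medskip

\noindent{\bf Proof of Lemma \ref{lemS}.}
Let $c>0$ be a lower bound for $d_v$ and the diagonal entries of $D$.
Integration by parts gives
\begin{equation}\label{ej}
\frac12\frac{d}{dt}e_j+ce_{j+1}\leq
\langle\partial_x^ju,\partial_x^jf(u,v)\rangle
-\langle\partial_x^jv,\partial_x^jg(u)\rangle .
\end{equation}
In case i), by \eqref{moser} the right-hand side is at most
$$
C_j\|\partial_x^ju\|(\|\partial_x^ju\|+\|\partial_x^jv\|)
\leq C_je_j+\frac c2e_{j+1}.
$$
This is the first claim. It implies that
$$
S(s)=\sum_{l=0}^{j-1}\frac{(cs)^l}{l!}\,e_{l+1}(t-1+s),\qquad 0\leq s\leq1,
$$
satisfies $S'\leq C_jS$, since the derivative of each weight is compensated by
the dissipation of the preceding term. Hence $S(1)\leq C_jS(0)$, which is the
second claim.

In case ii) we add \eqref{ej} for $j=0$ and $j=1$. The terms with $g$ are
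estimated as before. The terms with $f$ sum to
$\langle u-\partial_x^2u,f(u,v)\rangle$, and
$\|f(u,v)\|^2\leq C(\|u\|^2+\|v\|^2)\leq C(e_0+e_1)$ by Remark \ref{remn0}.
Young's inequality finishes the proof. \qed

\end{document}
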